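\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ep}{\varepsilon}
\newcommand{\MrSAA}{\textsc{Max-$r(n)$-Sat-AA}}
\newcommand{\asat}{{\rm asat}}
\newcommand{\av}{{\rm av}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Short Proofs for MaxSat Above Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a CNF formula with $n$ variables and $m$ clauses, each of length at most $r(n)$. The problem \MrSAA{} asks whether some truth assignment satisfies at least $k$ more clauses than a random one does on average; the parameter is $k$. Crowston, Gutin, Jones, Raman and Saurabh (LATIN 2012) showed that the problem is para-NP-complete for $r(n)=\lceil\log n\rceil$, and outside XP for $r(n)\ge\log\log n+\omega(1)$ if the exponential time hypothesis holds. They also showed that it is in XP for $r(n)\le\log\log n-\log\log\log n$, and fixed-parameter tractable when a further $\omega(1)$ is subtracted.

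We give short proofs of all these statements. The hardness results follow, already for $k=1$, by repeating a single operation on formulas. The algorithm evaluates $F$ on an explicit list of assignments, and two averaging arguments show that it is correct. It needs no Fourier expansion, reduction rules or kernel for {\sc MaxLin2-AA}. Its running time is $2^{O(k2^r)}(nm)^{O(1)}$, which removes the term $\log\log\log n$ from both algorithmic results.
\end{abstract}

\section{Introduction}

In {\sc MaxSat} one looks for a truth assignment that satisfies as many clauses of a CNF formula as possible. A random assignment already does well, so the number of satisfied clauses is too large to be a useful parameter. Mahajan and Raman \cite{MR} therefore took as parameter the gain over the guaranteed half of the clauses. Mahajan, Raman and Sikdar \cite{MRS} asked about the gain over the exact average, and Alon {\em et al.} \cite{AGKSY} proved fixed-parameter tractability for this parameter when the clause length is bounded by a constant. The survey \cite{GY} describes this line of work.

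We are concerned with clauses whose length may grow. A formula $F$ is a multiset of $m\ge1$ clauses, and the literals of a clause are on distinct variables. If the clauses have lengths $r_1,\ldots,r_m$, then the number of satisfied clauses, averaged over all assignments, is $\asat(F)=\sum_{i=1}^m(1-2^{-r_i})$.

\begin{quote}
\MrSAA{}\\ \nopagebreak
\emph{Instance:} Variables $x_1,\ldots,x_n$, a CNF formula $F$ over them with no clause longer than $r(n)$, and an integer $k\ge0$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Can $\asat(F)+k$ or more clauses be satisfied at once?
\end{quote}
Without the bound on clause length, the problem is called {\sc MaxSat-AA}.

Crowston, Gutin, Jones, Raman and Saurabh \cite{CGJRS} proved the following, where $\phi$ is an arbitrary unbounded strictly increasing function. \MrSAA{} is para-NP-complete for $r(n)=\lceil\log n\rceil$. Under the exponential time hypothesis (ETH), it lies outside XP for $r(n)\ge\log\log n+\phi(n)$. It belongs to XP for $r(n)\le\log\log n-\log\log\log n$, and it is fixed-parameter tractable for $r(n)\le\log\log n-\log\log\log n-\phi(n)$.

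Their hardness proof starts from a sparse version of {\sc 3-Sat} and builds three families of clauses, with sizes arranged to give $k=2$. Their algorithm expands the formula into a polynomial, reads the polynomial as a weighted system of linear equations, and applies two reduction rules. It then invokes the kernel theorem of \cite{CFGJRTY}, which rests on an elimination procedure from \cite{CGJKR} and a lemma on sum-free sets of vectors. We know of no other proof for the same ranges of $r(n)$. The greedy kernel of Kim and Williams \cite{KW}, for instance, has more variables by a factor of order $r$, which costs a second $\log\log\log n$.

\medskip
{\bf New Results.} We reprove all four statements by more direct arguments. In Section~\ref{sec:hard} the three families of clauses are replaced by one repeated operation, applied to an arbitrary {\sc 3-Sat} instance. This gives hardness for $k=1$; for $k=0$ the answer is always {\sc Yes}.

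The larger simplification is in Section~\ref{sec:alg}. Suppose that the clauses have length at most $r$. We show that in a {\sc Yes}-instance some $k2^r$ or fewer linear equations raise the average by $k$, and that a short explicit list of assignments contains one that does as well as this new average. The algorithm just tries the list. Both steps are proved in full, each in two paragraphs. The result is also stronger: \MrSAA{} is in XP for $r(n)\le\log\log n+O(1)$ and fixed-parameter tractable for $r(n)\le\log\log n-\phi(n)$. The XP range thus meets the range of the ETH-based lower bound; closing this gap was posed as a problem in \cite{CGJRS}.

Borrowed ideas are credited where they are used. Section~\ref{sec:open} contains two questions.

\medskip
{\bf Basics on Parameterized Complexity.} A parameterized problem with instances $(I,k)$ is \emph{fixed-parameter tractable} if it can be solved in time $g(k)|I|^{O(1)}$ for some function $g$. It is in \emph{XP} if it can be solved in time $|I|^{O(g(k))}$, and in \emph{para-NP} if it can be solved nondeterministically in time $g(k)|I|^{O(1)}$. As in \cite{CGJRS}, the function $g$ is arbitrary. A problem in para-NP that is NP-hard for one fixed value of $k$ is para-NP-complete \cite{FG}.

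Logarithms are to base 2, and bounds on $r(n)$ need hold only for large $n$. From now on, $\phi$ is any function with $\phi(n)\to\infty$; it need not be monotone.

\section{Hardness Results}\label{sec:hard}

Let $w(F)=m-\asat(F)=\sum_i2^{-r_i}$ be the average number of falsified clauses. The instance $(F,1)$ asks for an assignment that falsifies at most $w(F)-1$ clauses. So if $1\le w(F)<2$, it asks whether $F$ is satisfiable. The next lemma moves $w$ into this interval. The ideas of lengthening clauses by literals that are forced to be false, and of padding with opposite unit clauses, come from \cite{CGJRS}.

\begin{lemma}\label{lem:halve}
Let $G$ be a 3-CNF formula with $M$ clauses, and let $t,n$ be integers with $8\le M\le2^t$ and $n\ge2^{t+2}$. In time $n^{O(1)}$ one can construct a formula $F$ with exactly $n$ variables and clauses of length at most $t+3$, such that $(F,1)$ is a {\sc Yes}-instance if and only if $G$ is satisfiable.
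\end{lemma}

\begin{proof}
Each clause contributes between $1/8$ and $1$ to $w(G)$, so $0\le w(G)-1<2^t$. Take a new variable $y$, add the literal $y$ to every clause, and then add the unit clause $(\bar y)$. The new formula is satisfiable if and only if the old one is. The value $w$ becomes $w/2+1/2$, that is, $w-1$ is halved. After $t$ such steps we have $1\le w<2$, so the answer for $k=1$ is {\sc Yes} exactly when $G$ is satisfiable.

The clauses now have length at most $t+3$ and involve at most $3M+t\le n$ variables. Until there are $n$ variables, add a new variable $v$ with the clauses $(v)$ and $(\bar v)$. Every assignment satisfies exactly one clause of each such pair, so the answer does not change.
\end{proof}

\begin{theorem}\label{thm:np}
For $r(n)=\lceil\log n\rceil$, the problem \MrSAA{} is NP-complete with $k=1$, and it is para-NP-complete.
\end{theorem}

\begin{proof}
Guessing an assignment places the problem in NP, and hence in para-NP. Given a {\sc 3-Sat} instance with $M\ge8$ clauses, apply Lemma~\ref{lem:halve} with $t=\lceil\log M\rceil$ and $n=2^{t+3}$. Then $r(n)=t+3$, and the reduction is polynomial since $n<16M$.
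\end{proof}

ETH asserts that, for some $\delta>0$, {\sc 3-Sat} on $N$ variables has no algorithm with running time $2^{\delta N}N^{O(1)}$. Like \cite{CGJRS}, we use the standard consequence of sparsification \cite{IPZ}: ETH fails if, for every $\ep>0$, {\sc 3-Sat} with $M$ clauses can be solved in time $O(2^{\ep M})$. Recent manuscripts claim to refute ETH (see \cite{KPSXZ} for a discussion), so we state the next theorem as an implication that holds in either case.

\begin{theorem}\label{thm:eth}
Let $r(n)\ge\log\log n+\phi(n)$. If \MrSAA{} with $k=1$ can be solved in polynomial time, then for every $\ep>0$, {\sc 3-Sat} with $M$ clauses can be solved in time $O(2^{\ep M})$. In particular, ETH implies that \MrSAA{} is not in XP.
\end{theorem}

\begin{proof}
Fix a positive integer $s$, and put $t=\lceil\log M\rceil$ and $n=2^{2^{t-s}}$. Instances with bounded $M$ are solved by brute force, so we may assume that $M\ge8$, $t\ge s$, $n\ge2^{t+2}$ and
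$$r(n)\ge t-s+\phi(n)\ge t+3.$$
Lemma~\ref{lem:halve}, followed by the assumed algorithm, decides satisfiability in time $O(n^C)$, where $C$ does not depend on $s$. As $n^C\le2^{2CM/2^s}$, it suffices to choose $s$ with $2C/2^s\le\ep$.
\end{proof}

\section{Algorithmic Results}\label{sec:alg}

In this section $F$ has $n$ variables and $m$ clauses, and its longest clause has length $r$. We regard assignments as vectors in $\Ft^n$. Let $f(x)$ be the number of clauses satisfied by $x$, and let $\av(A)$ be the average of $f$ over a nonempty set $A\subseteq\Ft^n$. Thus $\av(\Ft^n)=\asat(F)$. An \emph{equation} is a condition $a\cdot x=b$, with coefficient vector $a\in\Ft^n$ and $b\in\Ft$.

The first lemma is a geometric form of the principle behind Algorithm $\cal H$ of \cite{CGJKR} and the search tree of \cite{CFGJRTY}. We prove it by a density increment, a device familiar from additive combinatorics (see, e.g., \cite{Mes}).

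\begin{lemma}\label{lem:inc}
If $(F,k)$ is a {\sc Yes}-instance, then some system of at most $k2^r$ equations has a nonempty solution set $A$ with $\av(A)\ge\asat(F)+k$.
\end{lemma}

\begin{proof}
Let $A$ be the solution set of any consistent system. One more equation keeps all, half or none of a solution set, and falsifying a clause amounts to at most $r$ equations. So each clause is falsified on a fraction $0$ or $2^{-j}$ of $A$, where $0\le j\le r$. Hence $\av(A)$ is an integer multiple of $2^{-r}$.

Fix $z$ with $f(z)\ge\asat(F)+k$. Starting from the empty system, we add equations satisfied by $z$. Suppose that the current solution set $A$ has average $\mu<\asat(F)+k$. Choose $a\in\Ft^n$ uniformly at random and let $A'=\{x\in A: a\cdot x=a\cdot z\}$. This set always contains $z$, and it contains each other point of $A$ with probability $1/2$. Since $\sum_{x\in A}(f(x)-\mu)=0$, we get
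$$\mathbb{E}\sum_{x\in A'}(f(x)-\mu)=\frac{f(z)-\mu}{2}>0.$$
So $\av(A')>\mu$ for some $a$, and then $\av(A')\ge\mu+2^{-r}$. After at most $k2^r$ such steps the average has grown by at least $k$.
\end{proof}

We will not have to find this system. Let $q\ge2$ be a power of two. For $\alpha\in\Fq$ and an $\Ft$-linear map $\beta:\Fq\to\Ft$, define the assignment
$$x^{\alpha,\beta}=\bigl(\beta(\alpha),\beta(\alpha^2),\ldots,\beta(\alpha^n)\bigr).$$
This list of $q^2$ assignments is the powering construction, due to Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}, of a small-bias space in the sense of Naor and Naor \cite{NN}. The counting of roots in the next proof also comes from \cite{AGHP}.

\begin{lemma}\label{lem:list}
Let $A$ be the solution set of a consistent system of at most $d$ equations, and let $q\ge nm2^{d+r}$. Then $f(x^{\alpha,\beta})\ge\av(A)$ for some $\alpha$ and $\beta$.
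\end{lemma}

\begin{proof}
For each clause $c$, let $V_c\subseteq\Ft^n$ be the span of the coefficient vectors of the system and the unit vectors of the variables of $c$. Together these spaces contain fewer than $m2^{d+r}$ nonzero vectors $a$. For each such $a$, the polynomial $p_a(T)=\sum_{i=1}^na_iT^i$ has at most $n$ roots. So we can fix $\alpha\in\Fq$ that is a root of none of these polynomials.

Choose $\beta$ uniformly at random and put $x=x^{\alpha,\beta}$, so that $a\cdot x=\beta(p_a(\alpha))$ for all $a$. Consider a clause $c$ and a basis $u_1,\ldots,u_h$ of $V_c$. The linear map $a\mapsto p_a(\alpha)$ is injective on $V_c$, so it takes this basis to elements of $\Fq$ that are linearly independent over $\Ft$. The bits $u_1\cdot x,\ldots,u_h\cdot x$ are therefore independent and uniform, just as they are for a uniformly random assignment. These bits determine both whether $x\in A$ and whether $x$ satisfies $c$. Hence the event $x\in A$ has positive probability and, conditioned on it, $c$ is satisfied with the same probability as by a uniformly random point of $A$. Summing over the clauses gives $\mathbb{E}[f(x)\mid x\in A]=\av(A)$, so some $\beta$ is as required.
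\end{proof}

\begin{theorem}\label{thm:alg}
An instance $(F,k)$ with clauses of length at most $r$ can be decided deterministically in time $2^{O(k2^r)}(nm)^{O(1)}$. Consequently, \MrSAA{} is
\begin{itemize}
\item[(i)] in XP if $r(n)\le\log\log n+O(1)$, and
\item[(ii)] fixed-parameter tractable if $r(n)\le\log\log n-\phi(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $k=0$, answer {\sc Yes}. Otherwise let $q$ be the least power of two with $q\ge nm2^{k2^r+r}$, and answer {\sc Yes} exactly when some $x^{\alpha,\beta}$ satisfies at least $\asat(F)+k$ clauses. This is correct by Lemmas~\ref{lem:inc} and~\ref{lem:list}. Constructing $\Fq$, by exhaustive search for an irreducible polynomial, and trying the $q^2$ assignments take time $q^{O(1)}=2^{O(k2^r)}(nm)^{O(1)}$.

In case (i) we have $2^r=O(\log n)$, so the time is $n^{O(k)}(nm)^{O(1)}$. In case (ii) we have $2^r=o(\log n)$, so for each $k$ there is an $n_k$ such that $k2^r\le\log n$ whenever $n\ge n_k$. If $n<n_k$, then $r<n_k$. Thus $k2^r\le k2^{n_k}+\log n$ always holds, and the time is $g(k)(nm)^{O(1)}$ for some function $g$.
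\end{proof}

Since $\log\log\log n\ge0$ for $n\ge4$, Theorem~\ref{thm:alg} contains both algorithmic results of \cite{CGJRS}.

The same proof applies to {\sc MaxLin2-AA}, where $f(x)$ is the total weight of the satisfied members of a list of equations with positive integer weights. Falsifying a member amounts to one equation, so Lemma~\ref{lem:inc} holds with $r=1$. So does Lemma~\ref{lem:list}, once the unit vectors in $V_c$ are replaced by the coefficient vector of the member $c$ and the final sum is weighted. The running time has parameter dependence $2^{O(k)}$, compared with $2^{O(k\log k)}$ in \cite{CFGJRTY}.

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:np} and~\ref{thm:alg} do not involve ETH. If the claimed refutations of ETH are correct, however, Theorem~\ref{thm:eth} is no longer evidence that tractability ends at $\log\log n+O(1)$. For which $r(n)$ between $\log\log n$ and $\log n$ is \MrSAA{} then in XP?

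Our algorithm tries at most $4^{k2^r+r+1}(nm)^2$ assignments. For a good $\alpha$, the square root of this number would suffice. Can a deterministic algorithm achieve running time $2^{k2^r+O(r)}(knm)^{O(1)}$?

\end{document}
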